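\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\Z{\mathbf Z}\def\Q{\mathbf Q}\def\C{\mathbf C}\def\P{\mathbf P}
\def\V{\mathbb V}\def\mD{\mathbb D}\def\sE{\mathsf E}\def\sC{\mathsf C}
\def\cD{\mathscr D}\def\cF{\mathscr F}\def\cO{\mathscr O}
\def\cX{\mathscr X}\def\cU{\mathscr U}
\def\oF{\overline{\cF}}\def\MDV{\mathscr M_{\rm DV}}
\def\gq{\mathfrak q}\def\gl{\mathfrak{gl}}\def\gsl{\mathfrak{sl}}
\def\dra{\dashrightarrow}\def\wt{\widetilde}
\def\bw#1{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theo}{Theorem}[section]
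\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\title[Cubic fourfolds and HLS divisors]{Cubic fourfolds containing a plane and the HLS divisors of Debarre--Voisin varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14L24, 14D07, 11F55, 14E30}

\begin{document}

\begin{abstract}
We determine how each Hassett--Looijenga--Shah divisor for Debarre--Voisin fourfolds lies over the GIT moduli space of trivectors. Four of the five divisors lie over points. The fifth, of discriminant $8$, comes from a weighted blow up of an explicit curve whose general point is stable. The corresponding limits of Debarre--Voisin fourfolds are flops of varieties of lines on cubic fourfolds containing a plane. We recover the algebra of modular forms from the invariants of trivectors by five vanishing conditions, and we find where each divisor is contracted in a log minimal model program that joins the Baily--Borel and GIT compactifications.
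\end{abstract}

\maketitle

\section{Introduction}

Let $V_{10}$ be a complex vector space of dimension $10$ and let $\V:=\bw3V_{10}^\vee$ be the space of trivectors. The subspaces on which a trivector $\sigma$ vanishes form a hyperplane section $X_\sigma\subset\Gr(3,V_{10})$ and the Debarre--Voisin variety $K_\sigma\subset\Gr(6,V_{10})$. For general $\sigma$, the latter is a hyperk\"ahler fourfold of $K3^{[2]}$-type with a polarization of square $22$ and divisibility $2$ (\cite{dv}). The period map
$$\gq\colon\MDV:=\P(\V)/\!\!/\SL(V_{10})\dra\oF$$
to the Baily--Borel compactification of the period space $\cF$ is birational (\cite{og}). Each prime divisor of $\oF$ therefore has a \emph{center} in $\MDV$, the closure of the image of its generic point. It is an \emph{HLS divisor} if its center has codimension at least $2$.

Debarre, Han, O'Grady, and Voisin proved in \cite{dhov} that the Heegner divisor $\cD_{2e}$ is an HLS divisor for $e\in\{1,3,5,9\}$. In each case, they obtain it by blowing up the orbit of one trivector $\theta_e$ with infinite stabilizer, whose polystability they establish for $e\ne5$. They point out that every HLS divisor known to them, including those for cubic fourfolds and EPW sextics, lies over a point. Oberdieck then deduced from a computation of Noether--Lefschetz numbers that $\cD_8$ is an HLS divisor and that $\cD_{30}$ is not (\cite{ob}, where independent work of Tschanz is acknowledged). His argument produces no trivector, and he asked for the geometry behind $\cD_8$. Song proved that no further Heegner divisor is HLS (\cite{so}).

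We describe all the HLS divisors as divisors over $\MDV$. Set $\sE:=\{1,3,4,5,9\}$. Choose coordinates $w$ and $w_{ij}$, for $i,j\in\Z/3\Z$, on $V_{10}$ and define, for $s\in\C$,
\begin{equation}\label{sigmas}
\begin{split}
\sigma_s:={}&s\sum_jw_{0j}\wedge w_{1j}\wedge w_{2j}+\sum_{\pi\in\mathfrak S_3}w_{0\pi(0)}\wedge w_{1\pi(1)}\wedge w_{2\pi(2)}\\
&+w\wedge\sum_iw_{i+1,i}\wedge w_{i+2,i}.
\end{split}
\end{equation}

\begin{theo}\label{main}
The HLS divisors are exactly the divisors $\cD_{2e}$, for $e\in\sE$.

\noindent{\rm(a)} For $e\ne4$, the trivector $\theta_e$ is polystable and the center of $\cD_{2e}$ is the point $[\theta_e]$.

\noindent{\rm(b)} The center of $\cD_8$ is the curve $\sC:=\{[\sigma_s]\mid s\in\C\}$, which is a birational image of the $j$-line of plane cubics. A general point of $\sC$ is stable. In a slice at such a point, $\cD_8$ is obtained by blowing up $\sC$ with weights $(1^9,2^{10})$.
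\end{theo}

The substance of the theorem is item (b). It shows that an HLS divisor need not lie over a point, nor come from a trivector with infinite stabilizer. It also rules out the direct analogue of the theorem of Laza and Looijenga for cubic fourfolds (\cite{la,lo2}). Indeed, the compactification attached in \cite{lo1} to a hyperplane arrangement contracts each hyperplane to a point, so \emph{the period map does not identify $\MDV$ with the Looijenga compactification of any arrangement}.

\subsection{Cubic fourfolds containing a plane \textnormal{(Section~\ref{sec8})}}\label{sec11}
Write $V_{10}=(A\otimes B)\oplus\C v_0$, where $A$ and $B$ have bases $(a_i)$ and $(b_j)$, and $(a_i\otimes b_j,v_0)$ is dual to $(w_{ij},w)$. Consider the subspaces
$$\V':=w\wedge(\Sym^2\!A^\vee\otimes\bw2B^\vee),\qquad\V'':=\Sym^3\!A^\vee\otimes\bw3B^\vee$$
of $\V$. For $x\in A$ and $y\in B^\vee$, evaluate $\sigma'\in\V'$ and $\sigma''\in\V''$ on the three vectors $x\otimes b_j+y_jv_0$. This identifies $\sigma'$ with a form $g'(x,y)$ of bidegree $(2,1)$ and $\sigma''$ with a cubic form $g''(x)$. For $s^3\ne1$, we set
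\begin{gather*}
g_s(x,y):=\frac1{s^3-1}\sum_ix_i(y_i^2-sy_{i+1}y_{i+2}),\\
Y:=\{g_s+g'+g''=0\}\subset\P(A\oplus B^\vee).
\end{gather*}
The cubic fourfold $Y$ contains the plane $P:=\{x=0\}$. When $Y$ is smooth, let $F(Y)$ be its variety of lines, let $\gamma\in H^2(F(Y),\Z)$ be the Pl\"ucker class, and let $\rho$ be the image of $[P]$ by the Abel--Jacobi map (\cite{bd}).

\begin{theo}\label{limit}
Assume that $s^3\ne1$ and that $Y$ is smooth. For small $t\ne0$, the Debarre--Voisin variety of $\sigma_s+t\sigma'+t^2\sigma''$ is a smooth fourfold. As $t\to0$, its period tends to that of $(F(Y),3\gamma-2\rho)$. A general cubic fourfold containing a plane occurs in this way and the limits are dense in $\cD_8$. For $Y$ very general, the limit polarized fourfold is the Mukai flop of $F(Y)$ along the plane of lines contained in $P$.
\end{theo}

\subsection{Invariants and modular forms \textnormal{(Section~\ref{secval})}}
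Let $R_k$ be the space of $\SL(V_{10})$-invariant polynomials of degree $10k$ on $\V$; there are no invariants in other degrees. For $Q\in R_k$ and $e\in\sE\smallsetminus\{4\}$, let $v_e(Q)$ be the multiplicity of $Q$ at $\theta_e$. Let $v_4(Q)$ be the order in $t$ of $Q(\sigma_s+t\sigma'+t^2\sigma'')$, for general $(s,\sigma',\sigma'')$. For a meromorphic modular form $F$, let $\ord_e(F)$ be its order along a hyperplane of the symmetric domain lying over $\cD_{2e}$. The constants used below are in Table~\ref{table}.

\begin{table}[htb]
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$e$&$1$&$3$&$4$&$5$&$9$\\\hline
stabilizer&$\SL(3)$&$\Sp(4)$&finite&$\SL(2)$&$G_2\times\SL(3)$\\\hline
$r_e$&$1/2$&$1$&$1$&$1$&$3$\\\hline
$m_e$&$43$&$17$&$16$&$10$&$1$\\\hline
$c_e$&$11/30$&$29/98$&$7/24$&$11/42$&$13/66$\\\hline
\end{tabular}
\medskip
\caption{The five HLS divisors (stabilizers up to finite groups)}\label{table}
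\end{table}

\begin{theo}\label{forms}
Pullback by the period map is an isomorphism $F\mapsto\wt F$ from the space of meromorphic modular forms of weight $k$ with poles only along the HLS divisors onto $R_k$. It satisfies
$$\forall e\in\sE\qquad v_e(\wt F)=r_e\bigl(k+\ord_e(F)\bigr).$$
In particular, these poles have order at most $k$, and the algebra of holomorphic modular forms, whose $\Proj$ is $\oF$, is
$$\bigoplus_{k\ge0}\{Q\in R_k\mid v_e(Q)\ge r_ek\text{ for all }e\in\sE\}.$$
\end{theo}

\subsection{Log canonical models \textnormal{(Section~\ref{seclc})}}
Laza and O'Grady proposed to join Baily--Borel and GIT compactifications by a variation of birational models (\cite{log}; see \cite{adl} for quartic surfaces). We consider
$$\cF(c):=\Proj\bigoplus_{n\ge0}H^0\bigl(\oF,\lfloor n(K_{\oF}+\tfrac12\cD_2+c\cD_{22})\rfloor\bigr).$$

\begin{theo}\label{lc}
For rational $c\in(\frac3{16},\frac12]$, this algebra is finitely generated, and only finitely many models $\cF(c)$ occur. One has $\cF(\frac12)=\oF$. The map $\oF\dra\cF(c)$ is a birational contraction, and the divisors that it contracts are the $\cD_{2e}$ with $e\in\sE$ and $c\le c_e$. The period map induces an isomorphism $\MDV\simeq\cF(c)$ if and only if $c\le\frac{13}{66}$.
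\end{theo}

We do not determine the values of $c$ at which only small modifications take place, nor a geometric list of all the trivectors at which $\gq$ is undefined.

The description of invariants as meromorphic modular forms and the use of Poincar\'e series are ideas of Looijenga (\cite{lo1}). Borcherds relations were brought to this kind of problem in \cite{log}. The log singularities of Baily--Borel and Looijenga compactifications are compared in \cite{sh}.

\section{Period map and modular forms}

\subsection{The period space}\label{sec21}
The primitive cohomology lattice of a Debarre--Voisin fourfold is
$$L:=U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus L_{11}(-1),\qquad L_{11}:=\begin{pmatrix}2&1\\1&6\end{pmatrix}.$$
Let $\mD$ be one component of its period domain and let $\Gamma$ be the group of isometries of $L$ that preserve $\mD$ and act trivially on $L^\vee/L\simeq\Z/11\Z$. Every isometry that preserves $\mD$ is in $\pm\Gamma$, and $\cF=\Gamma\backslash\mD$. Modular forms are taken with respect to $\Gamma$ and $\lambda$ is the $\Q$-line bundle of forms of weight $1$.

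The divisor $\cD_{2e}$ is the image of the hyperplanes $v^\perp$, for $v\in L^\vee$ primitive with $v^2=-2e/11$. It is irreducible, $e$ is a square modulo $11$, and $v^\perp\cap L$ has discriminant $2e$ up to sign (\cite[Proposition~4.1]{dm}). Thus $\sE$ is the set of possible values $e<11$. The reflective vectors of $L$ correspond to $e\in\{1,11\}$, so the branch divisors of $\mD\to\cF$ are $\cD_2$ and $\cD_{22}$, both with index~$2$. Reflections in $(-2)$-vectors belong to $\Gamma$, hence $\lambda$ is a line bundle at the generic point of every divisor other than $\cD_2$.

The canonical bundle of $\mD$ is $\lambda^{20}$, up to a character of order $2$. For $n$ even, a meromorphic modular form $F$ of weight $20n$ thus defines a rational $n$-canonical form $\omega_F$ on $\cF$. At a general point of $\cD_{2e}$,
\begin{equation}\label{local}
\omega_F=(\text{unit})\cdot z^{\ord_e(F)+n}\Bigl(\frac{dz}z\wedge du_1\wedge\dots\wedge du_{19}\Bigr)^n,
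\end{equation}
where the $u_i$ restrict to coordinates on $\cD_{2e}$, and $z$ (or $z^2$ if $e\in\{1,11\}$) is an equation of $\cD_{2e}$.

Besides the birationality of $\gq$, we use the following results.
\begin{itemize}
\item[(P1)] The trivectors with $X_\sigma$ singular form an irreducible hypersurface $\{\Delta=0\}$ of degree $640$, which dominates $\cD_{22}$. If $\Delta(\sigma)\ne0$, then $K_\sigma$ is a smooth fourfold and the incidence correspondence gives a Hodge isometry, up to sign, between $H^{20}(X_\sigma,\Z)_{\rm van}$ and $H^2(K_\sigma,\Z)_{\rm prim}$ (\cite{dv}, \cite[Theorem~1.1 and Table~1]{bs}).
\item[(P2)] For $e\in\{1,3,5,9\}$, the limits of the periods along general $1$-parameter deformations of $\theta_e$ are dense in $\cD_{2e}$. The stabilizer of $\theta_e$ in $\SL(V_{10})$ is as in Table~\ref{table}, and $\theta_e$ is polystable for $e\ne5$ (\cite[Theorems~1.2--1.5 and Sections~5--7]{dhov}).
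\item[(P3)] If a reductive subgroup $H\subset\SL(V_{10})$ fixes $\sigma$, the $\SL(V_{10})$-orbit of $\sigma$ is closed if and only if its orbit under the normalizer of $H$ is closed (\cite[Corollaire~1]{lu}).
\end{itemize}

\subsection{Modular forms and Heegner divisors}
The embedding of $L_{11}$ used in the next proof also appears in \cite{ma}.

\begin{lemm}\label{psi}
There is a holomorphic modular form $\Psi$ of weight $32$, with a character of order $2$, such that $\ord_{11}(\Psi)=1$ and $\ord_e(\Psi)=m_e$ for $e\in\sE$. It has no other zeros.
\end{lemm}

\begin{proof}
View $E_8$ as the set of vectors of $\Z^8\cup(\frac12+\Z)^8$ with even sum, and $L_{11}$ as the sublattice of $\Z^3\times\{0\}$ on which $\ell:=3x_1+x_2+x_3$ vanishes. Let $L':=L_{11}^\perp$. Then $L$ is the orthogonal of $L'(-1)$ in the even unimodular lattice of signature $(2,26)$. Let $\Psi$ be the quasi-pullback of Borcherds' form $\Phi_{12}$ (\cite{bkps}, \cite[Section~8]{ghs}). Its weight is $12$ plus the number of pairs of opposite roots of $L'$. Its order along $v^\perp$ is the number of roots of the unimodular lattice whose projection to $L^\vee$ is a positive multiple of $v$.

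The lattice $L'^\vee$ is the projection of $E_8$. Its elements are the pairs $(\ell,x')$, with $x'=(x_4,\dots,x_8)$, whose entries are either integers with even sum, or half-integers with odd sum. The norm is $\ell^2/11+|x'|^2$. There are $40$ roots, so the weight is $32$. Up to sign, the nonzero vectors of norm $2-2e/11<2$ are as follows:
$$\renewcommand\arraystretch{1.2}\begin{array}{c|ccccccc}
(\ell,|x'|^2)&(2,0)&(4,0)&(1,1)&(3,1)&(\frac12,\frac54)&(\frac32,\frac54)&(\frac52,\frac54)\\\hline
\text{number}&1&1&10&10&16&16&16\\
e&9&3&5&1&4&3&1
\end{array}$$
The norm determines the class in $\Z/11\Z$ up to sign. This gives the orders for $e\ne1$. For $e=1$, the vectors $v$, $2v$, and $3v$ contribute $26+16+1=43$.
\end{proof}

\begin{lemm}\label{pic}
The space $\Pic(\cF)_\Q$ is spanned by $\lambda$ and the $\cD_{2e}$, for $e\in\sE$.
\end{lemm}

\begin{proof}
It is spanned by Heegner divisors (\cite{blmm}). Their generating series, in which $v^\perp$ has exponent $-v^2/2$ and whose constant term is a multiple of $\lambda$, is a holomorphic vector-valued modular form of weight $11$ (\cite{bo}). Apply to it a linear form that vanishes on the six given classes. The result is $O(q)$. Its quotient by the cusp form of weight $12$ is holomorphic of weight $-1$, hence zero. The linear form therefore vanishes on all Heegner divisors.
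\end{proof}

\begin{lemm}\label{poincare}
For $e\in\sE$ and even $k>22$, there is a meromorphic modular form $\Theta_{e,k}$ of weight $k$ with $\ord_e(\Theta_{e,k})=-k$ and no other poles.
\end{lemm}

\begin{proof}
Take $z\mapsto\sum_v(v\cdot z)^{-k}$, where $v$ runs over the primitive vectors of $L^\vee$ of square $-2e/11$. The quadratic form is definite on $\langle\operatorname{Re}z,\operatorname{Im}z\rangle^\perp$, so $\|v\|=O(1+|v\cdot z|)$ locally uniformly in $z$, for any Euclidean norm. The series therefore converges normally after finitely many terms are removed.
\end{proof}

\subsection{The period map in codimension $1$}
Contract a constant volume form on $\V$ with the $100$ vector fields given by a basis of $\gl(V_{10})$. We obtain a polynomial $20$-form $\eta$, homogeneous of degree $120$ if differentials have degree $1$. It vanishes where the stabilizer in $\GL(V_{10})$ is infinite.

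\begin{lemm}\label{codim}
The zero-locus of $\eta$ has codimension at least $2$.
\end{lemm}

\begin{proof}
The unstable locus has codimension at least $2$. Outside of it, a zero of $\eta$ is killed by some nonzero $\xi\in\gsl(V_{10})$ which is nilpotent or generates a $1$-parameter subgroup. There are countably many conjugacy classes of such $\xi$. Let $N$ be the dimension of the centralizer of $\xi$ in $\gl(V_{10})$. The class of $\xi$ has dimension $100-N$, so it suffices to prove $\dim(\V^\xi)\le N+18$.

For $\xi$ semisimple, the closure of the cone over its class contains a nilpotent class of the same dimension as that of $\xi$. By semicontinuity, we may assume that $\xi$ is nilpotent, with $r$ Jordan blocks. Then $N\ge r^2-r+10$, and $N\ge r^2-r+12$ unless the Jordan type is a hook. Again by semicontinuity, $\dim(\V^\xi)$ is at most its value for $r$ blocks of sizes as equal as possible. Counting irreducible $\gsl(2)$-summands of $\V$ gives the bounds
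$$\begin{array}{c|cccccccc}
r&9&8&7&6&5&4&3&\le2\\\hline
\dim(\V^\xi)\le&92&76&67&60&50&40&31&20
\end{array}$$
They suffice except for the hooks $(5,1^5)$ and $(6,1^4)$, for which $\dim(\V^\xi)\le32$.
\end{proof}

We also write $\gq$ for the period map on $\V$ or $\P(\V)$.

\begin{prop}\label{compare}
The image by $\gq$ of a hypersurface of $\V$ has codimension at most $1$ and is contained in no $\cD_{2e}$ with $e\in\sE$. Pullback gives a multiplicative bijection $F\mapsto\wt F$ between meromorphic modular forms of weight $k$ and invariant rational functions on $\V$ of degree $10k$. Up to nonzero constants, one has
\begin{equation}\label{volume}
\wt{\Psi^2}=\Delta,\qquad\gq^*\omega_F=\wt F\,\Delta^{-n/2}\,\eta^n
\end{equation}
for $n$ sufficiently divisible and $F$ of weight $20n$.
\end{prop}

\begin{proof}
By (P1), the map $\gq\colon\P(\V)\dra\cF$ is defined in codimension $1$. Write $\gq^*\lambda\sim_\Q\cO(d)$. A form $F$ of sufficiently divisible weight $k$ pulls back to a rational function $\wt F$ of degree $dk$, which is invariant because $\SL(V_{10})$ has no nontrivial characters. Let $b\ge1$ be the order along $\{\Delta=0\}$ of the pullback of a local equation of $\cD_{22}$. The pullback of $\Psi^{2n}$ is a polynomial of degree $64nd$ divisible by $\Delta^{nb}$, so
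$$d\ge10b.$$

At a general point, $\eta$ spans the top exterior power of the conormal space to the fiber of $\gq$. Hence $\gq^*\omega_F=J\wt F\eta^n$, where the rational function $J$ is independent of $F$ and has degree $-(20d+120)n$. On $\{\Delta\ne0\}$, the period map lifts locally to $\mD$, so $J$ is regular there by Lemma~\ref{codim}. By \eqref{local} and the same lemma, the order of $J$ along $\{\Delta=0\}$ is $nb/2-n$. Thus $J\Delta^{n-nb/2}$ is a polynomial, and its degree gives
$$20d\le520-320b.$$
These two inequalities force $b=1$ and $d=10$, and both are then equalities. This proves \eqref{volume}, for the moment with $\Psi^{2n}$ and $\Delta^n$ in the first formula.

The second formula shows that the local lifts of $\gq$ are submersions on $\{\Delta\ne0\}$ outside the zero-locus of $\eta$. The first shows that $\{\Delta\ne0\}$ is mapped to the complement of the zeros of $\Psi$. The assertion about hypersurfaces follows. In codimension $1$, the map $\gq$ therefore takes its values in the locus where $\lambda$ is a line bundle, and $\gq^*\lambda\simeq\cO(10)$. This defines $\wt F$ in all weights. The map $F\mapsto\wt F$ is bijective because both sides have dimension $1$ over $\C(\cF)=\C(\MDV)$.
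\end{proof}

\begin{coro}\label{list}
The HLS divisors are the $\cD_{2e}$, for $e\in\sE$. The function $\wt F$ is a polynomial if and only if $F$ has poles only along these divisors.
\end{coro}

\begin{proof}
The irreducible factors of an invariant polynomial are invariant, so the prime divisors of $\MDV$ correspond to the irreducible invariant hypersurfaces of $\P(\V)$. A prime divisor of $\cF$ is thus HLS if and only if it is not the image of a hypersurface. By Proposition~\ref{compare}, the five divisors are HLS, and $\wt F$ is a polynomial if and only if all the poles of $F$ are HLS divisors.

Let $\cD$ be another HLS divisor. As $\cF$ is $\Q$-factorial, Lemma~\ref{pic} gives a meromorphic form $F$ that vanishes along $\cD$ and whose other zeros and poles are among the five divisors. Both $\wt F$ and its inverse are polynomials, so $F$ is constant, which is absurd.
\end{proof}

\section{The HLS divisor $\cD_8$}\label{sec8}

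We keep the notation of Section~\ref{sec11}. We show that $X_{\sigma_s}$ is singular along a plane, and we compute the limit Hodge structure by blowing up this plane.

\subsection{The trivector of a plane cubic}\label{sec31}
View $u=\sum a_i\otimes u_i\in A\otimes B$ as a row of three elements of $B$. Two rows $u,u'$ have minors $\mu_i(u,u'):=u_{i+1}u'_{i+2}-u_{i+2}u'_{i+1}$ in $\Sym^2\!B$. Given $f\in(\Sym^3\!B)^\vee$ and $\nu_0,\nu_1,\nu_2\in(\Sym^2\!B)^\vee$, define a trivector by
\begin{equation}\label{fnu}
\begin{aligned}
\sigma_{f,\nu}(u'',u,u')&:=\textstyle\sum_if\bigl(u''_i\mu_i(u,u')\bigr),\\
\sigma_{f,\nu}(v_0,u,u')&:=\textstyle\sum_i\nu_i\bigl(\mu_i(u,u')\bigr).
\end{aligned}
\end{equation}
Let $J_f:=\{f(b\,\cdot)\mid b\in B\}$ be the space of partial derivatives of $f$. We assume that $J_f$ and the $\nu_i$ span $(\Sym^2\!B)^\vee$.

Replacing $v_0$ with $v_0+u''$ adds $f(u''_i\,\cdot)$ to $\nu_i$. The group $\SL(A)$ and the rescalings of $v_0$ fix $f$ and realize all linear substitutions of the $\nu_i$. Together, these transformations form a group $G_0$ of dimension $18$ which acts transitively on the $18$-dimensional set of allowed triples $\nu$. In particular, the $\GL(V_{10})$-orbit of $\sigma_{f,\nu}$ only depends on the projective equivalence class of the plane cubic $f$.

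The trivector $\sigma_s$ is $\sigma_{f_s,\nu}$, where $f_s(b_i^3)=s$, $f_s(b_0b_1b_2)=1$, $\nu_i(b_i^2)=1$, and the values on all other monomials are $0$. The cubics $f_s=s(z_0^3+z_1^3+z_2^3)+6z_0z_1z_2$ belong to the Hesse pencil. The net of conics
$$I_s:=J_{f_s}^\perp=\langle b_i^2-sb_{i+1}b_{i+2}\mid i\in\Z/3\Z\rangle\subset\Sym^2\!B$$
has a basis dual to $(\nu_i)$, so our assumption holds for all $s$. For $s^3\ne1$, this net has no base point in $\P(B^\vee)$.

\subsection{The hypersurface $X_{\sigma_s}$}
Assume $s^3\ne1$. Let $Z\simeq\P(A)$ be the surface formed by the points $[x\otimes B]$ of $\Gr(3,V_{10})$. The Pl\"ucker line bundle restricts to $\cO_Z(3)$.

\begin{prop}\label{sing}
The singular locus of $X_{\sigma_s}$ is $Z$.
\end{prop}

\begin{proof}
A point $[U]$ is singular on $X_{\sigma_s}$ if and only if $\sigma_s(U,U,V_{10})=0$. By \eqref{fnu}, this holds on $Z$. For the converse, we need two facts about $2\times3$ matrices with entries in $B$.
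\begin{itemize}
\item[(i)] If the minors vanish and the rows are independent, the rows lie in some $x\otimes B$.
\item[(ii)] If the minors lie in $I_s$ and are not all zero, the columns are linearly dependent over $\C$.
\end{itemize}
Fact (i) follows from unique factorization. In (ii), the minors have a common zero in $\P(B^\vee)$, because matrices of rank at most $1$ have codimension $2$. Hence they do not span $I_s$, and we may assume $\mu_0=0$ after column operations. The relation $\sum u_i\mu_i=0$, applied to both rows, gives a nonzero linear syzygy between $\mu_1$ and $\mu_2$. If these conics were independent, they would have a common line and $I_s$ would have a base point. We may therefore assume $\mu_0=\mu_1=0\ne\mu_2$, and the same relations show that the last column vanishes.

Let $[U]$ be a singular point. For $u,u'\in U\cap(A\otimes B)$, the minors $\mu_i(u,u')$ lie in $I_s$ by \eqref{fnu}.

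Suppose first $U=\langle u,u',v_0+u''\rangle$ and set $\nu'_i:=\nu_i+f_s(u''_i\,\cdot)$. The vanishing of $\sigma_s(v_0+u'',u,\cdot)$ gives $\nu'_i(u_j\,\cdot)=\nu'_j(u_i\,\cdot)$ for all $i,j$, and similarly for $u'$. Thus $\nu'_i(u_ju'_k)$ is symmetric in $(i,j)$ and in $(i,k)$, hence in $(j,k)$. The minors of $(u,u')$ are then killed by the $\nu'_i$ and by $J_{f_s}$, so they vanish. By (i), we have $u=x\otimes b$ and $u'=x\otimes b'$. The quadratic forms $x_j\nu'_i-x_i\nu'_j$ span a space of dimension $2$ and all contain $\langle b,b'\rangle$ in their kernels. This is impossible.

Hence $U\subset A\otimes B$. Suppose that some $u\in U$ has rank at least $2$. By (i) and (ii), it has rank $2$, say $u\in A_2\otimes B$ with $\dim(A_2)=2$, and every element of $U$ lies in $A_2\otimes B$. A basis of $U$, written in columns, then gives a $2\times3$ matrix that contradicts (ii). So all elements of $U$ have rank at most $1$, and $U$ is $x\otimes B$ or $A\otimes b$. In the second case, $b^2$ would be killed by $J_{f_s}$ and by the $\nu_i$, which is impossible.
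\end{proof}

The leading term of $\sigma_s$ along $Z$ is a quadratic form $\mathsf q$, with values in $\cO_Z(3)$, on the normal bundle $N$ of $Z$ in $\Gr(3,V_{10})$. Let $N'\subset N$ be the normal bundle of $Z$ in $\Gr(3,A\otimes B)$. With $\mathfrak g:=\End(B)/\C\,\mathrm{Id}$, we have
$$N'=T_Z\otimes\mathfrak g,\qquad N/N'=\cO_Z(1)\otimes B^\vee.$$

\begin{lemm}\label{hessian}
The restriction $\mathsf q\vert_{N'}$ is the tensor product of $\bw2T_Z\simeq\cO_Z(3)$ with a symplectic form on $\mathfrak g$. On the orthogonal $N''\simeq N/N'$ of $N'$, the form $\mathsf q$ is $g_s$.
\end{lemm}

\begin{proof}
The restriction of $\sigma_s$ to $A\otimes B$ is $\SL(A)$-invariant, so the first assertion can be checked at $[a_0]$. So can the second, since $\mathsf q\vert_{N''}$ is a form of bidegree $(1,2)$ in $(x,y)$ which is invariant under the simultaneous shift of all indices.

Near $[a_0\otimes B]$, a point of the Grassmannian is spanned by the vectors
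$$a_0\otimes b_j+a_1\otimes Mb_j+a_2\otimes M'b_j+y_jv_0,\qquad M,M'\in\End(B).$$
Write $Mb_j=\sum_kM_{jk}b_k$, set $d_i:=M_{ii}$, $p_i:=M_{i+1,i+2}$, $n_i:=M_{i+2,i+1}$, and similarly for $M'$. By \eqref{sigmas}, the quadratic term of $\sigma_s$ is
\begin{multline*}
\sum_i(d_id'_{i+1}-d_{i+1}d'_i)+\sum_i\bigl(p_i(n'_i-sn'_{i+1})-p'_i(n_i-sn_{i+1})\bigr)\\
+y_1n_1-y_0p_0+y_2p'_2-y_0n'_0.
\end{multline*}
The first line is a skew-symmetric form in $(M,M')$. Since $s^3\ne1$, its kernel is $\C\,\mathrm{Id}$. This proves the first assertion.

The form $\mathsf q\vert_{N''}$ is the critical value of this expression with respect to $(M,M')$. The derivatives with respect to $p_i$ and $p'_i$ give
$$n'_i-sn'_{i+1}=\delta_{i0}y_0,\qquad n_i-sn_{i+1}=\delta_{i2}y_2.$$
Hence $n'_0=y_0/(1-s^3)$ and $n_1=sy_2/(1-s^3)$. The critical value is
\[y_1n_1-y_0n'_0=\frac{y_0^2-sy_1y_2}{s^3-1}=g_s(a_0,y).\qedhere\]
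\end{proof}

The Pfaffian of the form on $\mathfrak g$ is proportional to $1-s^3$, the Aronhold invariant of $f_s$. This expression of the invariant is due to Ottaviani (\cite{ot}).

\subsection{Orbit and stabilizer}
Let $\V'_0\subset\V'$ be the $9$-dimensional subspace spanned by the monomials $x_kx_ly_j$ with $k,l\ne j$. For general $s$, it is complementary to the image of the map
\begin{equation}\label{transl}
(A^\vee)^{\oplus3}\longrightarrow\V',\qquad(\ell_j)\longmapsto\sum_j\ell_j(x)\frac{\partial g_s}{\partial y_j},
\end{equation}
and this map is injective: both properties are clear for $s=0$.

\begin{prop}\label{orbit}
{\rm(a)} For general $s$, one has
$$\V=\gl(V_{10})\cdot\sigma_s\oplus\C\tfrac{\partial\sigma_s}{\partial s}\oplus\V'_0\oplus\V''$$
and the stabilizer of $\sigma_s$ is finite.

\noindent{\rm(b)} The trivector $\sigma_s$ is semistable for all $s$ and stable for general $s$.

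\noindent{\rm(c)} The map $s\mapsto[\sigma_s]$ is the composition of $s\mapsto j(f_s)$ with a morphism $\P^1\to\MDV$ which is birational onto $\sC$.
\end{prop}

\begin{proof}
Let us prove (a). Since $100+1+9+10=120$, it suffices to show that any relation
$$\xi\cdot\sigma_s+c\,\tfrac{\partial\sigma_s}{\partial s}+\sigma'+\sigma''=0,\qquad\xi\in\gl(V_{10}),\ \sigma'\in\V'_0,\ \sigma''\in\V'',$$
is trivial. Restriction to $Z$ gives $\sigma''=0$. Let $\bar\xi\in H^0(Z,N)$ be the normal field defined by $\xi$. The terms of order $1$ along $Z$ show that the derivative of $\mathsf q$ in the direction $\bar\xi$ is $\pm g'$, which vanishes on $N'$. By Lemma~\ref{hessian}, $\bar\xi$ is a section of $N''$ and $\pm g'$ is its image by \eqref{transl}. Therefore $\sigma'=0$ and $\bar\xi=0$.

Thus $\xi$ preserves $Z$, hence the Segre variety $\P(A)\times\P(B)$ swept out by the corresponding planes. It follows that $\xi=\xi_B+\xi_0$, with $\xi_B\in\gl(B)$ and $\xi_0\in\operatorname{Lie}(G_0)$. Restriction to $A\otimes B$ gives $\xi_B\cdot f_s+c\,\partial f_s/\partial s=0$. A general $f_s$ is smooth, with finite stabilizer in $\GL(B)$, and $j(f_s)$ is not constant, so $c=0$ and $\xi_B=0$. Finally, $\xi_0=0$ because $\nu$ has finite stabilizer in $G_0$.

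Let us prove (b). Let $\zeta$ be a primitive cube root of $1$ and define linear forms $\epsilon_p$, for $p\in\mathbf F_3^2$, by $w_{ij}=\sum_l\zeta^{l(i+j)}\epsilon_{j-i,l}$. The four directions in the affine plane $\mathbf F_3^2$ give trivectors
$$E_\infty:=\sum_k\epsilon_{k,0}\wedge\epsilon_{k,1}\wedge\epsilon_{k,2},\qquad E_d:=\sum_l\epsilon_{0,l}\wedge\epsilon_{1,l+d}\wedge\epsilon_{2,l+2d}\quad(d\in\mathbf F_3),$$
which span the Cartan subspace of \cite{ve}. In \eqref{sigmas}, the coefficient of $s$ is $-3\sum_d\zeta^dE_d$. The odd permutations contribute $3\sum_dE_d$ and the even ones $\kappa E_\infty$, where $\kappa\ne0$ is a Vandermonde determinant. The last sum is the contraction of the coefficient of $s$ with $\sum a_i\otimes b_i$, the basis vector dual to $\epsilon_{0,0}$. Hence
$$\sigma_s=\kappa E_\infty+3\sum_{d\in\mathbf F_3}(1-\zeta^ds)E_d-3w\wedge\sum_{d\in\mathbf F_3}\zeta^d\epsilon_{1,d}\wedge\epsilon_{2,2d}.$$

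Let $H\simeq(\Z/3\Z)^2$ fix $w$ and act on $\epsilon_p$ by the character $p$. Its centralizer $G_1$ in $\SL(V_{10})$ consists of the elements of determinant $1$ of $\GL(\langle\epsilon_{0,0},w\rangle)\times(\C^\star)^8$, and has finite index in its normalizer. The elements of $\V^H$ are the trivectors
$$\sum_d\alpha_d\wedge\epsilon_{p_d}\wedge\epsilon_{-p_d}+\sum_{\ell\not\ni0}\beta_\ell\bigwedge_{p\in\ell}\epsilon_p,\qquad\alpha_d\in\langle\epsilon_{0,0},w\rangle,\ \beta_\ell\in\C,$$
where $d$ runs over the four directions, $p_d$ is a vector of direction $d$, and $\ell$ runs over affine lines. Let $\pi_d$ be the product of the two $\beta_\ell$ of direction $d$. For each ordering $d_1,\dots,d_4$ of the directions, the function
\begin{equation}\label{inv}
\det(\alpha_{d_1},\alpha_{d_2})^2\det(\alpha_{d_3},\alpha_{d_4})\,\pi_{d_1}\pi_{d_2}
\end{equation}
transforms by the cube of the determinant, hence is $G_1$-invariant.

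For $\sigma_s$, the forms $\alpha_\infty=\kappa\epsilon_{0,0}$ and $\alpha_d=3(\epsilon_{0,0}-\zeta^d(s\epsilon_{0,0}+w))$ are pairwise independent. At most one $\pi_d$ vanishes, and none does if $s^3\ne1$. One of the functions \eqref{inv} is therefore nonzero at $\sigma_s$, and the closure of $G_1\cdot\sigma_s$ contains a nonzero closed orbit. By (P3), $\sigma_s$ is semistable.

On the open subset of $\V^H$ where all the functions \eqref{inv} are nonzero, stabilizers in $G_1$ are finite. Indeed, an infinitesimal stabilizer preserves the four lines $\C\alpha_d$, so acts on their span by a scalar $t_0$. It acts on the other $\epsilon_p$ by scalars $t_p$, and the sum of the $t_p$ along each affine line vanishes. A class of parallel lines gives $\sum t_p=0$, and the four lines through $p$ then give $3t_p=0$. All $G_1$-orbits in this open subset are thus closed in $\V^H$. By (P3), the $\SL(V_{10})$-orbit of $\sigma_s$ is closed for $s^3\ne1$. With (a), this proves (b).

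By Section~\ref{sec31}, the morphism $s\mapsto[\sigma_s]$ factors through $j\colon\C\to\P^1$. The latter is onto, since the missing member of the Hesse pencil is isomorphic to $f_1$. If $s$ is general and $[\sigma_s]=[\sigma_{s'}]$, the two trivectors are stable, hence in the same $\GL(V_{10})$-orbit. By Proposition~\ref{sing}, an element that takes one to the other preserves $Z$. It then acts on $A\otimes B$ through $\GL(A)\times\GL(B)$, so $f_s\simeq f_{s'}$. This proves (c).
\end{proof}

\subsection{Degenerations}

\begin{proof}[Proof of Theorem~\ref{limit}]
A cubic containing $P$ has an equation $\sum x_iq_i(y)+g'+g''$. If it is general, the net $\langle q_i\rangle$ has no base point, so by Macaulay duality it is $J_f^\perp$ for some plane cubic $f$. Nets and plane cubics both depend on $9$ parameters, so $f$ is general, hence equivalent to some $f_s$. The cubic is therefore isomorphic to one of our $Y$.

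Let $\cU$ be the irreducible variety of triples $(s,\sigma',\sigma'')$ with $s^3\ne1$ and $Y$ smooth. Let $T_Y\subset H^4(Y,\Z)$ be the orthogonal of $[P]$ and of the square of the hyperplane class. It has rank $21$ and discriminant $8$. Its Hodge structure has $19$ moduli and has no nonzero Hodge classes for $Y$ very general (\cite{vo}).

\smallskip\noindent\emph{Step 1: a semistable model.}
Set $\sigma(t):=\sigma_s+t\sigma'+t^2\sigma''$. Blow up $Z\times\{0\}$ in the product of $\Gr(3,V_{10})$ with a small disk, and let $\cX$ be the strict transform of the family $(X_{\sigma(t)})$. Its central fiber is $X'\cup X''$, where $X''$ is the blow up of $X_{\sigma_s}$ along $Z$. By Lemma~\ref{hessian},
$$X'=\{\mathsf q\vert_{N'}+g_s+tg'+t^2g''=0\}\subset\P(N'\oplus N''\oplus\cO_Z),$$
and $D:=X'\cap X''$ is the divisor $\{t=0\}$ of $X'$.

The intersection $\wt Y$ of $X'$ with $\P(N''\oplus\cO_Z)$ is the blow up of $Y$ along $P$. The intersection $D_0$ of $D$ with $\P(N'')$ is the divisor $\{g_s=0\}$ of $\P(A)\times\P(B^\vee)$. It is a $\P^1$-bundle over $\P(B^\vee)$ because $I_s$ has no base point. Since $\wt Y$ and $D_0$ are smooth and $\mathsf q\vert_{N'}$ is nondegenerate, $X'$ and $D$ are smooth. Then $X''$ is smooth along its Cartier divisor $D$, and smooth elsewhere by Proposition~\ref{sing}. So $\cX$ meets all the strata of the ambient central fiber transversely and is a semistable degeneration. In particular, $X_{\sigma(t)}$ and $K_{\sigma(t)}$ are smooth for small $t\ne0$.

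Write $\mathfrak g=\mathfrak l_+\oplus\mathfrak l_-$, with $\mathfrak l_\pm$ Lagrangian, and set $N_\pm:=T_Z\otimes\mathfrak l_\pm$. Let $\C^\star$ act with weights $1,-1,0$ on $N_+,N_-,N''$. It acts on $D$ with fixed components $\P(N_+)$, $\P(N_-)$, and $D_0$. The Bia{\l}ynicki-Birula decomposition shows that $H^\bullet(D,\Z)$ is torsion-free and generated by algebraic classes. As $H^{19}(D)=0$, the monodromy on $H^{20}(X_{\sigma(t)})$ is trivial and the limit Hodge structure is pure. The construction works in families. By (P1), the period map thus extends across $t=0$ and defines a morphism $\wp\colon\cU\to\cF$.

\smallskip\noindent\emph{Step 2: the limit Hodge structure.}
Let $p_\pm\colon\Pi_\pm\to\wt Y$ be the $\P^8$-bundle whose fiber at a point is the span of that point and of the corresponding fiber of $\P(N_\pm)$. There are natural maps $\iota_\pm\colon\Pi_\pm\to X'$, and morphisms of Hodge structures
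$$\Phi_\pm:=\iota_{\pm*}p_\pm^*\colon H^4(\wt Y,\Z)\longrightarrow H^{20}(X',\Z).$$
The images of $\iota_+$ and $\iota_-$ meet exactly along $\wt Y$. Near $\wt Y$, both maps are embeddings, and they are transverse because the normal bundle of $\wt Y$ in $X'$ is a twist of $N_+\oplus N_-$. Hence $\Phi_+(a)\cdot\Phi_-(b)=a\cdot b$. Moreover, $\Phi_+=\Phi_-$, because $\mathfrak l_+$ can be deformed to $\mathfrak l_-$ among Lagrangian subspaces. Thus $\Phi_+$ is an isometric embedding.

Assume that $Y$ is very general. Every morphism of Hodge structures from $T_Y$ to one of Tate type is zero, so $\Phi_+(T_Y)$ restricts to $0$ on $D$. By the Mayer--Vietoris sequence
$$0\to H^{20}(X'\cup X'',\Z)\to H^{20}(X',\Z)\oplus H^{20}(X'',\Z)\to H^{20}(D,\Z),$$
the map $a\mapsto(\Phi_+(a),0)$ sends $T_Y$ to $H^{20}(X'\cup X'',\Z)$. Specialization is a morphism of Hodge structures and preserves intersection numbers. We obtain a Hodge isometric embedding of $T_Y$ in the limit of $H^{20}(X_{\sigma(t)},\Z)$. Its image is orthogonal to the classes that come from the Grassmannian, hence lies in the vanishing cohomology. By (P1), the Hodge structure on $L$ given by $\wp$ contains $T_Y$, with the opposite quadratic form.

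\smallskip\noindent\emph{Step 3: the divisor.}
The saturation of $T_Y$ in $L$ has discriminant $8$ or $2$ up to sign. Since $T_Y$ has $19$ moduli, the closure of $\wp(\cU)$ is $\cD_8$ or $\cD_2$. This closure is the center on $\oF$ of the valuation $v_4$ of $\C(\MDV)$. By Proposition~\ref{orbit}, the center of $v_4$ on $\MDV$ is the curve $\sC$, whereas the center of $\cD_2$ is the point $[\theta_1]$ by (P2). Hence $\wp(\cU)$ is dense in $\cD_8$, and $T_Y$ is primitive in $L$ for $Y$ very general.

\smallskip\noindent\emph{Step 4: the variety of lines.}
The Abel--Jacobi map identifies $T_Y$, up to sign, with $\langle\gamma,\rho\rangle^\perp\subset H^2(F(Y),\Z)$. The class $\gamma$ has divisibility $2$ and
$$(a\gamma+b\rho)^2=6a^2+4ab-2b^2=2(3a-b)(a+b).$$
So $h:=3\gamma-2\rho$ has square $22$ and divisibility $2$, and $h^\perp\simeq L$ also contains $T_Y$ primitively.

In both cases, $L$ is an overlattice of $T_Y\oplus\Z v$, with $v^2=-88$. It is determined by an anti-isometry between the $2$-parts of the two discriminant groups. These are cyclic of order $8$, and their isometries are $\pm1$ because $3^2\not\equiv1\pmod{16}$. After changing the sign of $v$ if necessary, the two overlattices coincide. The limit period is therefore that of $(F(Y),h)$ at very general points of $\cU$, hence everywhere by continuity.

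Finally, for $Y$ very general, $\Pic(F(Y))=\langle\gamma,\rho\rangle$. The classes of square $-2$ are $\pm\rho$, and those of square $-10$ are $\pm(\gamma-2\rho)$ and $\pm(\gamma+4\rho)$, all four of divisibility $2$. By \cite[Theorem~5.1]{dm}, the movable cone is spanned by $\gamma\pm\rho$ and is divided into two chambers by the ray of $3\gamma-\rho$. The class $h$ is interior to the chamber that does not contain $\gamma$. Crossing the wall is the Mukai flop of the planes whose lines are dual to $\frac12(\gamma-2\rho)$ (\cite{ww}). These lines have Pl\"ucker degree $1$, so such a plane consists of the lines of a plane contained in $Y$, which must be $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(b)}]
Step 3 shows that the center of $\cD_8$ is $\sC$. By Proposition~\ref{orbit}, the trivectors $\sigma_s+\sigma'+\sigma''$, with $\sigma'\in\V'_0$, form a slice at a general point of $\sC$. Give weight $1$ to $\V'_0$ and weight $2$ to $\V''$. A substitution $y_j\mapsto y_j+\ell_j(x)$ changes $g'$ by the image of $(\ell_j)$ under \eqref{transl}, so a general $Y$ is isomorphic to one with $\sigma'\in\V'_0$. By Theorem~\ref{limit}, the exceptional divisor of the weighted blow up dominates $\cD_8$.
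\end{proof}

\section{Orders of vanishing along the HLS divisors}\label{secval}

\subsection{The $\SL(2)$-invariant trivector}
Together with (P2) and Corollary~\ref{list}, the next lemma completes the proof of Theorem~\ref{main}.

\begin{lemm}
The trivector $\theta_5$ is polystable.
\end{lemm}

\begin{proof}
Here $V_{10}=\bw2V_5=V_7\oplus W_3$, where $V_5$, $V_7$, and $W_3$ are irreducible representations of $\SL(2)$. The normalizer of the image of $\SL(2)$ is generated by this image and by the torus that acts by $(t^3,t^{-7})$. This torus has weight $10i-9$ on $\bw{3-i}V_7^\vee\otimes\bw iW_3^\vee$. By (P3), it suffices to show that the component of $\theta_5$ with $i=0$ and some other component are nonzero.

By \cite[Section~6.3]{dhov}, for each $[W_6]\in K_{\theta_5}$, the space $\P(W_6)$ meets $\Gr(2,V_5)$ in dimension at least $3$. Since $\P(V_7)\cap\Gr(2,V_5)$ is the quintic del Pezzo threefold, a general hyperplane of $V_7$ is not in $K_{\theta_5}$, so $\theta_5\vert_{V_7}\ne0$. If all the other components vanished, the stabilizer of $\theta_5$ would contain $\SL(W_3)$, contrary to (P2).
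\end{proof}

\subsection{Proof of Theorem~\ref{forms}}
By Proposition~\ref{compare} and Corollary~\ref{list}, only the formula for $v_e(\wt F)$ remains to be proved. Fix $e\in\sE$. By (P2) and Theorem~\ref{limit}, the restriction of $v_e$ to $\C(\cF)$ is centered on $\cD_{2e}$, hence equals $r\ord_e$ for some $r>0$. The difference $v_e(\wt F)-r\ord_e(F)$ is additive on products and vanishes in weight $0$. So there is a number $p$ such that
\begin{equation}\label{rp}
v_e(\wt F)=r\bigl(pk+\ord_e(F)\bigr)
\end{equation}
for every nonzero meromorphic form $F$ of weight $k$. We want to show $r=r_e$ and $p=1$.

\smallskip\noindent\emph{Step 1: the order of $\eta$.}
For $e\ne4$, let $H_e$ be the neutral component of the stabilizer of $\theta_e$, let $N_e$ be an $H_e$-stable complement to $\gl(V_{10})\cdot\theta_e$, and set $\Sigma_e:=\theta_e+N_e$, with coordinates of weight $1$. As $\theta_e$ is semistable, $\dim(N_e)=20+\dim(H_e)$. For $e=4$, let $\Sigma_4$ be the affine space of all $\sigma_s+\sigma'+\sigma''$, where $s,\sigma',\sigma''$ have weights $0,1,2$. In all cases, the value of $v_e$ on an invariant is its order along the exceptional divisor $E$ of the weighted blow up of $\Sigma_e$, and $E$ dominates $\cD_{2e}$.

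Let $a_e$ be the order of $\eta\vert_{\Sigma_e}$ along $E$, as a section of $\Omega^{20}(\log E)$. It is the least weight of a monomial of $\eta\vert_{\Sigma_e}$, where the differential of a coordinate has the weight of that coordinate.

For $e\ne4$, the form $\eta\vert_{\Sigma_e}$ is the product of a unit at $\theta_e$ with the contraction of a constant volume form on $N_e$ by a basis of $\operatorname{Lie}(H_e)$. These vector fields are linear, and they are generically independent because $\Sigma_e$ meets a general orbit. Hence $a_e=\dim(N_e)$. For $e=4$, Proposition~\ref{orbit}(a) shows that $\eta$ restricts to a volume form on the slice at a general $\sigma_s$, so $a_4\le9+2\cdot10$. We find $a_e\le28,30,29,23,42$ for $e=1,3,4,5,9$ respectively, that is,
\begin{equation}\label{upper}
a_e\le r_e(m_e+13).
\end{equation}

\smallskip\noindent\emph{Step 2: comparison of volume forms.}
Let $F$ have weight $20n$. Since $E$ dominates $\cD_{2e}$, formula \eqref{local} shows that the logarithmic order of $\gq^*\omega_F$ along $E$ is $r(\ord_e(F)+n)$. Using \eqref{volume} and \eqref{rp}, we get
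$$r(\ord_e(F)+n)=r(20np+\ord_e(F))-nr(32p+m_e)+na_e,$$
hence
\begin{equation}\label{discrepancy}
a_e=r(m_e+1+12p).
\end{equation}

\smallskip\noindent\emph{Step 3: lower bounds.}
The pullback of the form $\Theta_{e,k}$ of Lemma~\ref{poincare} is a polynomial, so \eqref{rp} gives $p\ge1$.

The value of $v_e$ on a local equation of $\cD_{2e}$ is a positive integer. It is $2r$ for $e=1$ and $r$ otherwise, so $r\ge r_e$ for $e\ne9$. For $e=9$, one has $V_{10}=V_7\oplus W_3$ and $\theta_9=\alpha+\beta$, with $\alpha\in\bw3V_7^\vee$ general and $\beta\in\bw3W_3^\vee$ nonzero. The space $\gl(V_{10})\cdot\theta_9$ contains $\bw3V_7^\vee$, $V_7^\vee\otimes\bw2W_3^\vee$, and $\bw3W_3^\vee$. Thus $N_9$ is a quotient of $\bw2V_7^\vee\otimes W_3^\vee$, and the center of $\SL(W_3)$ acts on it by a character of order $3$. The values of $v_9$ on invariants are therefore multiples of $3$, and again $r\ge r_9$.

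These bounds, with \eqref{upper} and \eqref{discrepancy}, force $r=r_e$ and $p=1$.\qed

\section{Log canonical models}\label{seclc}

We prove Theorem~\ref{lc}. Set $B_c:=\frac12\cD_2+c\cD_{22}$. We have $K_{\oF}+B_{1/2}=20\lambda$, so $\cF(\frac12)=\oF$. The pair $(\oF,B_{1/2})$ is log canonical (\cite[Section~3]{al}), and it is klt on $\cF$.

\subsection{Finite generation}

\begin{lemm}\label{cusps}
The divisor $\cD_{22}\subset\oF$ contains the boundary $\oF\smallsetminus\cF$.
\end{lemm}

\begin{proof}
The boundary is the closure of the union of the curves attached to the primitive isotropic planes $J\subset L$. The lattice $J^\perp/J$ is even and definite, of rank $18$ and determinant $11$. By Blichfeldt's bound (\cite{bl}), its minimum is at most $\frac2\pi(10!)^{1/9}\,11^{1/18}<4$ in absolute value. So $J^\perp$ contains a $(-2)$-vector, and the closure of the corresponding hyperplane contains the boundary curve.
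\end{proof}

We use the following consequence of \cite[Theorem~1.1]{bi}. Let $W\to X$ be projective and birational and let $(W,B'+B'')$ be a $\Q$-factorial log canonical pair, with $B',B''$ effective $\Q$-divisors and $K_W+B'+B''\sim_\Q0$ over $X$. Then $(W,B')$ has a good minimal model over $X$.

Apply this to a $\Q$-factorial dlt modification of $(\oF,B_{1/2})$, with $B''$ half the strict transform of $\cD_{22}$. We obtain that $\bigoplus_n\cO_{\oF}(-n\cD_{22})$ is finitely generated. Its $\Proj$ is a small modification $\cF'\to\oF$ on which $-\cD_{22}$ is $\Q$-Cartier and relatively ample (\cite[Lemma~6.2]{km}). The algebras that define the $\cF(c)$ can be computed on $\cF'$.

Every fiber of $\cF'\to\oF$ that meets $\cD_{22}$ is contained in it (\cite[Lemma~3.39]{km}). By Lemma~\ref{cusps}, this divisor therefore contains all the log canonical centers of $(\cF',B_{1/2})$. Hence $(\cF',B_0)$ is klt. Moreover, there is a rational number $c^\star\in(\frac3{16},\frac12)$ such that
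$$K_{\cF'}+B_c=20\lambda-(\tfrac12-c)\cD_{22}$$
is ample for $c\in[c^\star,\frac12)$. For these values, $\cF(c)=\cF'$. For $c\in(\frac3{16},c^\star)$, the divisor $K_{\cF'}+B_c$ is a positive multiple of
$$K_{\cF'}+B_0+\frac c{c^\star-c}\,(K_{\cF'}+B_{c^\star}).$$
The coefficient of the ample divisor $K_{\cF'}+B_{c^\star}$ is bounded below by a positive constant, and the sum is ample when that coefficient is large. Finite generation and the finiteness of the set of models follow from \cite[Corollaries~1.1.2 and~1.1.5]{bchm}.

\subsection{The divisorial contractions}
For $n$ sufficiently divisible, the sections of $n(K_{\oF}+B_c)$ are, by \eqref{local}, the holomorphic forms $F$ of weight $20n$ with $\ord_{11}(F)\ge(1-2c)n$. Divide them by $\Psi^{(1-2c)n}$. By Lemma~\ref{psi}, we obtain the space $S_n$ of meromorphic forms of weight $k:=(64c-12)n>0$ with poles only along the HLS divisors and with
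$$\ord_e\ge-\beta_ek\quad(e\in\sE),\qquad\text{where }\beta_e:=\frac{(1-2c)m_e}{64c-12}.$$
One has $\beta_e\ge1$ if and only if $c\le(m_e+12)/(2m_e+64)$, and this number is $c_e$.

The space $S_n$ contains all holomorphic forms of weight $k$. Hence $K_{\oF}+B_c$ is big, and the map $\oF\dra\cF(c)$ to its ample model is a birational contraction which is an embedding on $\cF\smallsetminus\bigcup_{e\in\sE}\cD_{2e}$.

Suppose $0<\beta_e<1$. The products of $\Theta_{e,\beta_ek}$ with the holomorphic forms of weight $(1-\beta_e)k$ belong to $S_n$, and a general such product has the largest allowed pole along $\cD_{2e}$. Their ratios embed $\cD_{2e}$ for large $n$, so $\cD_{2e}$ is not contracted.

Suppose $\beta_e\ge1$. Then $\Theta_{e,k}$ belongs to $S_n$. By Theorem~\ref{forms}, we have $v_e(\wt\Theta_{e,k})=0$, so this invariant does not vanish at the generic point of the center of $\cD_{2e}$. The functions $F/\Theta_{e,k}$, for $F\in S_n$, are therefore regular at that point of $\MDV$. The map $\cD_{2e}\dra\cF(c)$ thus factors through the center, which has dimension at most $1$, and $\cD_{2e}$ is contracted.

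Finally, if $c\le\frac{13}{66}$, all the $\beta_e$ are at least $1$. Theorem~\ref{forms} then identifies $S_n$ with $R_k$, so $\cF(c)=\MDV$. If $c>\frac{13}{66}$, the divisor $\cD_{18}$ is contracted in $\MDV$ but not in $\cF(c)$. This completes the proof of Theorem~\ref{lc}.\qed

\end{document}
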